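\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\med}{med}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Question}{Question}

\begin{document}

\title{Monotonicity of graph $p$-Laplacian eigenvalues\\ from a single min-max formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhang's theorem that $p(2\lambda)^{1/p}$ increases and $2^{-p}\lambda$ decreases with $p$, where $\lambda$ is a min-max, homological or linking eigenvalue of the graph $p$-Laplacian. After a change of variables, an eigenvalue of any of these three kinds is a min-max value over a family of sets that can be kept fixed as $p$ varies. One pointwise comparison then gives the whole theorem. It also gives slightly more: each such eigenvalue lies on a locally Lipschitz branch along which both monotonicity properties hold.

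We also reprove, without homology, that a certain graph on six vertices has a non-variational eigenvalue near $5/9$ when $p$ is near $1$. This eigenvalue is a local minimum of the Rayleigh quotient taken modulo constants.
\end{abstract}

\tableofcontents

\section{Introduction}

The graph $p$-Laplacian connects the linear Laplacian, at $p=2$, with isoperimetry, at $p=1$. This connection underlies its use in clustering \cite{BH09,HB10,Chang16}; see \cite{DTZ} for a survey. Its eigenvalues can seldom be computed, so comparisons between different exponents are valuable. Amghibech \cite{Amghibech} showed that $p(2\lambda)^{1/p}$ increases with $p$ when $\lambda$ is the second or the largest eigenvalue, and he raised the first of the following questions. The second is the discrete form of a classical question about Euclidean domains.

\begin{Question}\label{q:1}
Does this monotonicity extend to the remaining eigenvalues?
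\end{Question}

\begin{Question}\label{q:2}
Can an eigenvalue lie strictly between the second and the third min-max eigenvalues?
\end{Question}

Zhang \cite{Zhang} answered both by introducing homological eigenvalues. The min-max part of his answer to Question \ref{q:1} has since been carried over to signed graphs \cite{GLZ} and to graphons \cite{Zhang26}, using the same change of variables. We know of no other proof of the homological part. The purpose of this paper is to prove both answers more simply.

Let $G=(V,E)$ be a finite simple graph without isolated vertices, where $V=\{1,\dots,n\}$. For $p\ge1$ and $x\in\R^n\setminus\{0\}$, put
\[
\E_p(x)=\sum_{\{i,j\}\in E}|x_i-x_j|^p,\qquad
\M_p(x)=\sum_{i\in V}\deg(i)|x_i|^p,\qquad
F_p(x)=\frac{\E_p(x)}{\M_p(x)}.
\]
The $p$-Laplacian is $\Delta_p=\frac1p\partial\E_p$, where $\partial$ is the subdifferential of a convex function. A number $\lambda$ is an \emph{eigenvalue} if $\partial\E_p(x)\cap\lambda\,\partial\M_p(x)\ne\varnothing$ for some $x\ne0$. For $p>1$ this reads $(\Delta_px)_i=\lambda\deg(i)|x_i|^{p-2}x_i$, and for $p=1$ it is the usual set-valued eigenproblem. The \emph{min-max eigenvalues} are
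\[
\lambda_k(\Delta_p)=\inf_{\gamma(S)\ge k}\ \sup_{S}F_p,\qquad
\lambda_k^\pm(\Delta_p)=\inf_{\gamma^\pm(S)\ge k}\ \sup_{S}F_p,\qquad k=1,\dots,n,
\]
where $S$ ranges over compact symmetric subsets of $\R^n\setminus\{0\}$. The indices $\gamma,\gamma^\pm$ and the other two kinds of eigenvalues are recalled in Section \ref{sec:spectrum}.

\begin{theorem}\label{thm:mono}
Call a nonnegative function $\Lambda$ on an interval $I\subset[1,\infty)$ a \emph{monotone branch} if it is locally Lipschitz and
\begin{itemize}
\item $q\mapsto q(2\Lambda(q))^{1/q}$ is non-decreasing on $I$;
\item $q\mapsto 2^{-q}\Lambda(q)$ is non-increasing on $I$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item[(a)] For each $k$, the functions $\lambda_k(\Delta_q)$, $\lambda_k^-(\Delta_q)$ and $\lambda_k^+(\Delta_q)$ of $q$ are monotone branches on $[1,\infty)$.
\item[(b)] Let $p\ge1$, and let $\lambda$ be a homological eigenvalue of $\Delta_p$ (resp., an eigenvalue produced by homotopical linking). There are $\delta>0$ and a monotone branch $\Lambda$ on $I=(p-\delta,p+\delta)\cap[1,\infty)$ such that $\Lambda(p)=\lambda$ and, for every $q\in I$, $\Lambda(q)$ is a homological eigenvalue of $\Delta_q$ (resp., an eigenvalue produced by homotopical linking).
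\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Zhang}: given $\epsilon>0$, shrink $\delta$ until $|\Lambda(q)-\lambda|<\epsilon$ on $I$, and compare $q$ with $p$. Part (b) also compares any two exponents in $I$. It does not assume that $\lambda$ is isolated, since this is automatic; for $p>1$ the whole spectrum is finite by a recent theorem of Colbrook \cite{Colbrook}. Monotonicity has to be understood in the weak sense, because $\lambda_1(\Delta_p)=0$, and $\lambda_2(\Delta_p)=2^{p-1}$ for a single edge.
\end{remark}

The answer to Question \ref{q:2} is the following result \cite[Theorem 1.2]{Zhang}.

\begin{theorem}\label{thm:six}
Let $G$ be the graph with edges $12,13,14,23,24,34,15,16,25,56$:
\begin{center}
\begin{tikzpicture}[scale=0.8]
\coordinate (v1) at (2,2); \coordinate (v2) at (2,0); \coordinate (v3) at (0,0);
\coordinate (v4) at (0,2); \coordinate (v5) at (4,0); \coordinate (v6) at (4,2);
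\foreach \a/\b in {1/2,1/3,1/4,2/3,2/4,3/4,1/5,1/6,2/5,5/6} \draw (v\a)--(v\b);
\foreach \a in {1,4,6} \fill (v\a) circle (2.5pt) node[above] {$\a$};
\foreach \a in {2,3,5} \fill (v\a) circle (2.5pt) node[below] {$\a$};
\end{tikzpicture}
\end{center}
For every $\epsilon>0$ there is $\delta\in(0,1)$ such that, for $1\le p<1+\delta$, the operator $\Delta_p$ has an eigenvalue $\mu_p$ with
\[
|\mu_p-\tfrac59|<\epsilon\qquad\text{and}\qquad\lambda_2^+(\Delta_p)<\mu_p<\lambda_3^-(\Delta_p).
\]
In particular, $\mu_p$ is none of the numbers $\lambda_k(\Delta_p)$, $\lambda_k^-(\Delta_p)$, $\lambda_k^+(\Delta_p)$.
\end{theorem}

The proofs are shorter than the original ones for three reasons.
\begin{itemize}
\item A homological eigenvalue is itself a min-max value (Lemma \ref{lem:select}). Stability, both inequalities and Lipschitz continuity therefore follow for all three kinds of eigenvalues from Proposition \ref{pro:branch}. This replaces the perturbation lemma \cite[Lemma 2.3]{Zhang}, with its interleaving arguments, its one-sided variant and its use of the critical value lemma.
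\item Both pointwise inequalities come from one integral formula, obtained by interpolating linearly along the edges. There is no case distinction on signs, and the scalar inequalities \cite[Lemma A.1]{Zhang} and \cite[Lemma 3]{Amghibech} are not needed.
\item Theorem \ref{thm:six} follows from the coarea formula and a minimization. We need neither the order complex of \cite[Theorem 1.3]{Zhang} nor the computation of a link with $32$ vertices.
\end{itemize}

Several ingredients are not ours. The change of variables is the Mazur map \cite[Chapter 9]{BL}. Its use to compare exponents appears in Lindqvist \cite{Lindqvist}, Matou\v{s}ek \cite{Matousek} and Amghibech \cite{Amghibech}. The two inequalities of Lemma \ref{lem:compare} are those of \cite{Amghibech,Zhang}. Our proof of the upper one transfers Lindqvist's argument from domains to edges, and a related integral estimate occurs in \cite[Lemma 2]{GLZ}. Selecting critical values by homology classes is classical; see \cite{Chang93} and \cite[Section 3.1]{BHS}. The contribution here is to combine these tools so that one argument covers the full theorem.

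Section \ref{sec:spectrum} proves Theorem \ref{thm:mono}, and Section \ref{sec:six} proves Theorem \ref{thm:six}. The appendix settles an endpoint issue in the definition of a homological eigenvalue, left implicit in \cite{Zhang}, by means of a standard triangulation theorem. No result of \cite{Zhang} is used.

\section{The spectrum of $\Delta_p$}\label{sec:spectrum}

We begin with the definitions. Let $X=\{x\in\R^n:\|x\|_\infty=1\}$, and write $\{g\le t\}$ for the sublevel set of a function $g$ in $X$. Homology is singular homology with fixed coefficients. We call an inclusion an \emph{equivalence} if it induces isomorphisms in all degrees.

\begin{defn}
For a nonempty compact symmetric set $S\subset\R^n\setminus\{0\}$, the genus $\gamma^-(S)$ is the least $k$ admitting an odd continuous map $S\to\mathbb S^{k-1}$. The index $\gamma^+(S)$ is the largest $k$ admitting an odd continuous map $\mathbb S^{k-1}\to S$. The Yang index is denoted by $\gamma(S)$.
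\end{defn}

All we need about these indices is that they cannot decrease under odd continuous maps and that they equal $k$ on $\mathbb S^{k-1}$; see \cite{Yang,PAO}. Hence they are invariant under odd homeomorphisms, and $\gamma^+\le\gamma\le\gamma^-$. The latter gives $\lambda_k^-\le\lambda_k\le\lambda_k^+$.

\begin{defn}[\cite{BS,Govc}]\label{def:hom}
A number $c$ is a \emph{homological regular value} of $g$ if, for some $\eta>0$, the inclusion $\{g\le s\}\subset\{g\le t\}$ is an equivalence whenever $c-\eta<s<t<c+\eta$. Otherwise $c$ is a \emph{homological critical value}.
\end{defn}

\begin{defn}[\cite{PAO}]\label{def:link}
Let $Y$ be $\R^n\setminus\{0\}$ or $X$, and let $Q\subset Q'$ and $T$ be compact subsets of $Y$. Let $\Gamma$ be the set of continuous maps $Q'\to Y$ that fix $Q$ pointwise. Suppose that $Q\cap T=\varnothing$ and that $\sigma(Q')$ meets $T$ for all $\sigma\in\Gamma$. If $g$ is continuous and $\max_Qg<\min_Tg$, then $\inf_{\sigma\in\Gamma}\max_{\sigma(Q')}g$ is a value of $g$ \emph{produced by homotopical linking}.
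\end{defn}

Taking $g=F_p$ defines the \emph{homological eigenvalues} of $\Delta_p$ and its \emph{eigenvalues produced by homotopical linking}. As usual, these numbers and the min-max values are indeed eigenvalues, by the deformation lemma for locally Lipschitz functions \cite{Chang81}. Namely, a number $c$ that is not an eigenvalue is not a Clarke critical value of $F_p$ \cite{HB10,Chang16}. There is then an odd deformation, supported as close to the level $c$ as we wish, which does not increase $F_p$ and pushes $\{F_p\le c+\eta\}$ into $\{F_p\le c-\eta\}$ for some $\eta>0$. So $c$ is of none of the three kinds.

\subsection{Continuity and comparison when $p$ varies}

For $t>0$, let $\Phi_t(x)=(|x_i|^t\sign x_i)_{i\in V}$, and set
\[
f_p=F_p\circ\Phi_{1/p}.
\]
The map $\Phi_{1/p}$ is an odd homeomorphism of $\R^n\setminus\{0\}$ onto itself and of $X$ onto itself. Therefore $f_p$ and $F_p$ have the same min-max values for each index, the same homological critical values, and the same values produced by linking. From now on we work with $f_p$.

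\begin{lemma}\label{lem:compare}
For $1\le p<q$,
\begin{equation}\label{eq:compare}
2^{p-q}f_q\ \le\ f_p\ \le\ \frac12\Big(\frac qp\Big)^p(2f_q)^{p/q}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\ne0$. By homogeneity we may assume that $\M_1(u)=1$, so that the denominators of $f_p(u)$ and $f_q(u)$ both equal $1$. Put $t=q/p$ and $x=\Phi_{1/q}(u)$; then $\Phi_{1/p}(u)=\Phi_t(x)$. For an edge $e=\{i,j\}$, let $d_e=|x_i-x_j|$ and $y_e(s)=(1-s)x_i+sx_j$. Since $|r|^t\sign r$ has derivative $t|r|^{t-1}$,
\[
f_q(u)=\sum_ed_e^q,\qquad f_p(u)=\sum_e\Big(t\,d_e\int_0^1|y_e|^{t-1}\,ds\Big)^p .
\]
The expression in parentheses is the integral of $t|r|^{t-1}$ over an interval of length $d_e$. It is smallest when the interval is centered at $0$, where it equals $2(d_e/2)^t$. This is the lower bound.

For the upper bound, apply Jensen's inequality on $[0,1]$ and then H\"older's inequality on $E\times[0,1]$:
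\[
f_p(u)\le t^p\sum_e\int_0^1d_e^p\,|y_e|^{q-p}\,ds
\le t^p f_q(u)^{p/q}\Big(\sum_e\int_0^1|y_e|^q\,ds\Big)^{1-p/q}.
\]
By convexity, the last sum is at most $\sum_{\{i,j\}\in E}\frac12(|x_i|^q+|x_j|^q)=\frac12$.
\end{proof}

For a nonempty family $\cS$ of nonempty subsets of $\R^n\setminus\{0\}$, write
\[
c_\cS(g)=\inf_{S\in\cS}\ \sup_Sg .
\]

\begin{pro}\label{pro:branch}
For every such family, $\Lambda(q)=c_\cS(f_q)$ is a monotone branch on $[1,\infty)$. Moreover, $\|f_q-f_p\|_\infty\to0$ as $q\to p$.
\end{pro}

\begin{proof}
We have $f_1\le1$, so $0\le f_q\le2^{q-1}$ by \eqref{eq:compare}, and $\Lambda$ obeys the same bounds. Increasing continuous functions commute with $\inf$ and $\sup$. Hence \eqref{eq:compare} holds with $\Lambda(p),\Lambda(q)$ in place of $f_p,f_q$, and these are the two monotonicity assertions.

Now let $h=q-p>0$. Since $(q/p)^p\le e^h$ and $z^{p/q}\le\frac pqz+1-\frac pq\le z+h$ for $z\ge0$, we get
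\[
\Lambda(q)\le2^h\Lambda(p),\qquad\Lambda(p)\le e^h\big(\Lambda(q)+h/2\big).
\]
Thus $\Lambda$ is Lipschitz on each interval $[1,P]$, with a constant depending only on $P$. Taking $\cS=\{\{u\}\}$ for each $u\ne0$ gives the last assertion.
\end{proof}

\subsection{Homological eigenvalues as min-max values}

\begin{lemma}\label{lem:select}
Let $f$ be continuous on $X$, and let $a<b$ be homological regular values of $f$ such that the inclusion of $A=\{f\le a\}$ in $B=\{f\le b\}$ is not an equivalence. Put
\[
\cS=\{S:\ A\subset S\subset B,\ \text{ the map }H_*(B,A)\to H_*(B,S)\text{ is zero}\}.
\]
Then, for every continuous $g$ uniformly close enough to $f$, the number $c_\cS(g)$ lies in $(a,b)$ and is a homological critical value of $g$.
\end{lemma}

\begin{proof}
Clearly $B\in\cS$, and $A\notin\cS$ because $H_*(B,A)\ne0$. In particular, the members of $\cS$ are nonempty. For $A\subset S\subset S'\subset B$ we have two rules:
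\begin{enumerate}
\item[(i)] if $S\in\cS$, then $S'\in\cS$;
\item[(ii)] if $S\subset S'$ is an equivalence, the converse also holds, since $H_*(B,S)\to H_*(B,S')$ is then an isomorphism.
\end{enumerate}
As $a$ and $b$ are regular, (ii) gives $\{f\le a+3\eta\}\notin\cS$ and $\{f\le b-3\eta\}\in\cS$ for small $\eta>0$. By (i), $a+3\eta\le c_\cS(f)\le b-3\eta$.

Let $\|g-f\|_\infty\le\eta$ and $c=c_\cS(g)$. Then $a+2\eta\le c\le b-2\eta$, so $A\subset\{g\le t\}\subset B$ whenever $|t-c|<\eta$. For such $t$, the set $\{g\le t\}$ belongs to $\cS$ if $t>c$, by (i). It does not belong to $\cS$ if $t<c$, by the definition of $c$. By (ii), no inclusion $\{g\le s\}\subset\{g\le t\}$ with $c-\eta<s<c<t<c+\eta$ is an equivalence.
\end{proof}

\subsection{Monotonicity of the three kinds of eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By Proposition \ref{pro:branch}, it suffices in each case to choose a family $\cS$ and to put $\Lambda(q)=c_\cS(f_q)$.

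\emph{Min-max eigenvalues.} Take the compact symmetric sets of index at least $k$, for any of the three indices. This proves (a).

\emph{Eigenvalues produced by linking.} Let $Q,Q',T$ produce the value $\lambda$ of $f_p$, and take $\cS=\{\sigma(Q'):\sigma\in\Gamma\}$. Then $\Lambda(p)=\lambda$. The strict inequality $\max_Qf_q<\min_Tf_q$ persists for $q$ near $p$, so the same three sets produce the value $\Lambda(q)$ of $f_q$.

\emph{Homological eigenvalues.} Choose regular values $a<\lambda<b$ of $f_p$ such that $\lambda$ is the only homological critical value between them and $\{f_p\le a\}\subset\{f_p\le b\}$ is not an equivalence (Lemma \ref{lem:endpoint}). Take $\cS$ from Lemma \ref{lem:select}, with $f=f_p$. For $q$ near $p$, the number $\Lambda(q)$ is a homological critical value of $f_q$ in $(a,b)$. At $q=p$ this forces $\Lambda(p)=\lambda$.
\end{proof}

\section{Non-variational eigenvalues}\label{sec:six}

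In this section $G$ is the graph of Theorem \ref{thm:six}. Its degrees are $5,4,3,3,3,2$, in the order of the vertices. For $\varnothing\ne A\subset V$, let $\rho(A)=|\partial A|/\vol(A)$, where $|\partial A|$ counts the edges leaving $A$ and $\vol(A)=\sum_{i\in A}\deg(i)$. A set with at most two vertices has $\rho=1$, unless it is an edge, in which case $\rho=1-2/\vol(A)$ and $\vol(A)\ge5$. So
\begin{equation}\label{eq:small}
\rho(A)\ge\tfrac35\qquad\text{whenever }1\le|A|\le2.
\end{equation}
The \emph{level sets} of $x\ne0$ are the nonempty sets among $\{i:x_i>s\}$ and $\{i:x_i<-s\}$, for $s>0$. Summing $|\partial A|$ over these two sets and integrating in $s$ gives $\E_1(x)$. Doing the same with $\vol(A)$ gives $\M_1(x)$. Hence
\begin{equation}\label{eq:coarea}
F_1(x)\ge\min\{\rho(A):A\text{ is a level set of }x\}.
\end{equation}

\begin{Claim}\label{cl:gap}
$\lambda_2^+(\Delta_1)\le\frac25$ and $\lambda_3^-(\Delta_1)\ge\frac35$.
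\end{Claim}

\begin{proof}
The triangles $\{2,3,4\}$ and $\{1,5,6\}$ have volume $10$ and are joined by four edges. On the plane spanned by their indicator vectors, $F_1=4|\alpha-\beta|/(10|\alpha|+10|\beta|)\le\frac25$, where $\alpha,\beta$ are the two coefficients. The unit circle of this plane gives the first bound.

For the second bound, consider the odd continuous map given by the two medians,
\[
x\longmapsto\big(\med(x_2,x_3,x_4),\ \med(x_1,x_5,x_6)\big)\in\R^2.
\]
It has a zero on every set of genus at least $3$. At such a zero, each level set contains at most one vertex of each triangle. So $F_1\ge\frac35$ there, by \eqref{eq:small} and \eqref{eq:coarea}.
\end{proof}

Let $\N_p(x)=\min_{c\in\R}\M_p(x-c\one)$. For non-constant $x$, put $R_p(x)=\E_p(x)/\N_p(x)$. Then $R_p\ge F_p$, and $R_p$ is unchanged by rescaling $x$ or adding a constant to it.

\begin{Claim}\label{cl:local}
For every $p\ge1$, the value $\mu$ of $R_p$ at a local minimizer $x$ is an eigenvalue of $\Delta_p$.
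\end{Claim}

\begin{proof}
Add a constant to $x$ so that $\N_p(x)=\M_p(x)$. The convex function $c\mapsto\M_p(x-c\one)$ is then minimal at $0$, so some $\xi\in\partial\M_p(x)$ is orthogonal to $\one$. It follows that $\N_p(y)\ge\M_p(x)+\langle\xi,y-x\rangle$ for all $y$. For $y$ near $x$ we obtain
\[
\E_p(y)\ge\mu\,\N_p(y)\ge\E_p(x)+\langle\mu\xi,y-x\rangle.
\]
Since $\E_p$ is convex, $\mu\xi\in\partial\E_p(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $W=\{2,5,6\}$, so that $|\partial W|=5$, $\vol(W)=9$ and $\vol(V\setminus W)=11$. Consider the compact set of non-constant vectors
\[
K=\{x\in X:\ \min(x_2,x_5,x_6)\ge0=\max(x_1,x_3,x_4)\},
\]
and let $K_0$ be the part of $K$ where the minimum is $0$. A level set of $x\in K$ either equals $W$ or has at most two vertices, and $W$ does not occur if $x\in K_0$. By \eqref{eq:small} and \eqref{eq:coarea},
\[
R_1\ge\tfrac59\ \text{ on }K,\qquad R_1\ge\tfrac35\ \text{ on }K_0.
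\]
Also, the indicator vector $\one_W$ lies in $K$, and $R_1(\one_W)=5/\min(9,11)=\frac59$.

The function $R_p(x)$ is continuous on $[1,2]\times K$. So $\mu_p=\min_KR_p$ tends to $\mu_1=\frac59$ as $p\to1$, and for $p$ near $1$ the minimum is attained at some $x\in K\setminus K_0$. Every vector near $x$ can be moved into $K$ by adding a constant and rescaling. Thus $x$ is a local minimizer of $R_p$, and $\mu_p$ is an eigenvalue by Claim \ref{cl:local}.

Finally, $\frac25<\frac59<\frac35$. Claim \ref{cl:gap} and the continuity in Theorem \ref{thm:mono}(a) give $\lambda_2^+(\Delta_p)<\mu_p<\lambda_3^-(\Delta_p)$ for $p$ near $1$. In each of the three min-max sequences, the first two terms are at most $\lambda_2^+(\Delta_p)$ and the others are at least $\lambda_3^-(\Delta_p)$.
\end{proof}

\begin{remark}
The graph, the set $W$ and the two triangles are taken from \cite{Zhang}. The zero set of our median map is the cone over the join of hexagons constructed in \cite[Lemma 3.1]{Zhang}; describing it by an odd map makes the homeomorphisms built there unnecessary. Odd test maps are a standard way to bound the genus, used recently for a related $\ell_1$ spectrum in \cite{FG}. The quotient $R_p$ is familiar from the study of the second eigenvalue \cite{BH09,HB10}, and Colbrook \cite{Colbrook} uses it to find non-variational eigenvalues of weighted complete graphs.
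\end{remark}

\appendix
\section{Appendix}

Definition \ref{def:hom} leaves open the possibility that homology changes at the level $\lambda$ itself and changes back immediately above it. The proof of \cite[Lemma 2.3]{Zhang} takes for granted that this does not happen. If one assumes from the outset that $\lambda$ is isolated and that homology changes across $\lambda$, as in the symmetric definition of \cite{CEH}, then the next lemma holds by hypothesis and this appendix can be skipped. To cover Definition \ref{def:hom} as written, we use two standard results.
\begin{itemize}
\item The real field with exponentiation is o-minimal \cite{Wilkie}.
\item In an o-minimal expansion of the real field, let $f$ be a continuous definable function on a compact definable set $X$. Then there are a finite simplicial complex $L$ and a homeomorphism $\pi:|L|\to X$ such that $f\circ\pi$ is affine on each simplex \cite[Theorem 4.5]{Coste}.
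\end{itemize}
O-minimality is also the basis of the finiteness theorem in \cite{Colbrook}.

\begin{lemma}\label{lem:endpoint}
Let $p\ge1$, and let $\lambda$ be a homological critical value of $f_p$. There are $a<\lambda<b$ such that $\lambda$ is the only homological critical value in $[a,b]$ and $\{f_p\le a\}\subset\{f_p\le b\}$ is not an equivalence.
\end{lemma}

\begin{proof}
Real powers are definable from the exponential, so we may triangulate $f_p$ on $X$ as above. Let $C$ be the finite set of its values at the vertices. The set $\{f_p\le t\}$ deformation retracts onto the subcomplex spanned by the vertices of value at most $t$. Indeed, shrinking the other barycentric coordinates linearly to $0$ and renormalizing does not increase $f_p$. Hence $\{f_p\le s\}\subset\{f_p\le t\}$ is an equivalence whenever $(s,t]$ misses $C$. In particular, every number outside $C$ is regular.

Choose $a<\lambda<b$ with $[a,b]\cap C=\{\lambda\}$. The inclusions between levels in $[a,\lambda)$ are equivalences, and so are those between levels in $[\lambda,b]$. If $\{f_p\le a\}\subset\{f_p\le b\}$ were also an equivalence, then every inclusion between levels in $[a,b]$ would be one, and $\lambda$ would be regular.
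\end{proof}

\end{document}
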